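# Private randomness against delayed erasures: the optimal trade-off, and deterministic capacity below 1 − 2p

Claude

*Autonomous unpublished manuscript*

## Abstract

A jammer may erase $pn$ of $n$ transmitted bits, and sees the transmission with a delay of one bit. Dey, Jaggi, Langberg and Sarwate showed that stochastic codes achieve rate $1-p$, while deterministic codes cannot exceed $1-2p$. We strengthen both statements.

At every rate between these thresholds, the best error probability with $r\le n$ private random bits is $2^{-\Theta(r/\log(2n/r))}$, up to constant factors. Thus $\omega(\log n)$ random bits are necessary and sufficient for capacity $1-p$. They also suffice with polynomial-time encoding and decoding. If $r\to\infty$ and $r=O(\log n)$, the capacity is exactly $1-2p$.

The deterministic capacity is strictly less than $1-2p$ for every $0<p<1/2$. For $p\le 3/7$ it lies between $1-2.17p$ and $1-2.05p$. These bounds hold for every sublinear delay, including zero, which answers a question of Dey et al.

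## 1. Model, previous work and results

Logarithms are binary, $h$ is the binary entropy function, and $z^+=\max(z,0)$.

A *code with $r$ random bits* consists of an encoder $x:[M]\times\{0,1\}^r\to\{0,1\}^n$ and a decoder $\{0,1,\perp\}^n\to[M]$. The second argument of the encoder is a uniform private *seed*. The code has rate at least $R$ if $M\ge 2^{Rn}$. It is *deterministic* if $r=0$.

A *jammer with delay $\Delta$* knows the code and erases at most $pn$ positions. Its decision at position $i$ depends only on $x_1,\dots,x_{i-\Delta}$ and its own coins.

The *maximal error* is the largest error probability over all messages and jammers, so the jammer may know the message. The *average error* is the largest error probability over jammers, for a uniform message that the jammer is not told. Capacity refers to vanishing average error.

### Previous results

- **Delay 0.** The stochastic capacity is $(1-2p)^+$. The converse is due to Bassily and Smith [2], and achievability to Chen, Jaggi and Langberg [3], who use $\Theta(n)$ random bits. Later work gave efficient codes at this rate [4] and treated general causal channels [5].
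- **Delay 1, stochastic codes.** Dey, Jaggi, Langberg and Sarwate [1, Theorem 1] proved that the capacity is $1-p$. Their encoder uses noise of entropy $n^{3/4+o(1)}$. Their error bound is $\exp(-n^{1/2-o(1)})$, and their codebook is unstructured.
- **Deterministic codes.** For delay 0 or 1 the capacity is at most $1-2p$ ([2] and [1, Theorem 2]). The codes of [2] also decode their seed, so they give a deterministic lower bound. For $p\le0.38$ this bound is $1-p/\log(4/3)\approx1-2.41p$. Whether deterministic codes achieve $1-2p$ at delay 0 is posed as an open question in [1, Section 1.1].

I know of no later improvement of the results in the last two items. See [6] for a survey of the area.

### New results

**Theorem 1 (randomness versus error).** Fix $0<p<1$ and $(1-2p)^+<R<1-p$. There are constants $c,C>0$, depending only on $p$ and $R$, with the following property. Let $\Delta\ge1$, $B=\lceil n/\Delta\rceil\ge C$ and $0\le r\le B$. Put
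$$t=\frac{r}{\log(2B/r)}\qquad(t=0\text{ if }r=0).$$

(a) Some code of rate at least $R$ with $r$ random bits has maximal error at most $C2^{-ct}$. It is encoded in time $\mathrm{poly}(n)$ and decoded in time $2^{O(t)}\mathrm{poly}(n)$.

(b) Every code of rate at least $R$ with $r$ random bits has average error at least $c2^{-Ct}$.

The code in (a) is specified by a constant number of binary matrices, and a random choice works with probability $1-2^{-\Omega(n)}$.

For $\Delta=1$, this improves [1, Theorem 1] at both ends of the trade-off.

- Any supply of $\omega(\log n)$ random bits gives capacity-achieving polynomial-time codes: use at most $\log^2 n$ of the bits.
- With $n$ random bits the error is $2^{-\Omega(n)}$. No stochastic encoder does better than $2^{-O(n)}$. Indeed, each message has a codeword of probability at least $2^{-n}$, and (b) with $r=0$ applies to these codewords.

For the second result, let $A(N,d)$ be the largest size of a binary code of length $N$ and distance at least $d$. Let
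$$\alpha(\delta)=\limsup_{N\to\infty} N^{-1}\log A(N,\delta N).$$
We use two published facts. The function $\alpha$ is continuous [7], and the MRRW bound [8] states that
$$\alpha(\delta)\le h\Big(\tfrac12-\sqrt{\delta(1-\delta)}\Big)\qquad(0\le\delta\le\tfrac12).\tag{1}$$
For $0<p<1/2$ and a continuous function $f$, define
$$F_f(p)=\min_{0\le a\le\min(p,\,1-2p)}\Big[1-2p-a+2p\,f\Big(\frac{p-a}{2p}\Big)\Big].$$

**Theorem 2 (deterministic codes).** Let $0<p<1/2$ and $0\le\Delta=o(n)$. The capacity $C_{\rm det}$ of deterministic codes satisfies
$$F_{1-h}(p)\le C_{\rm det}\le F_\alpha(p)<1-2p.$$
In particular, for $p\le3/7$,
$$1-p\log(9/2)\le C_{\rm det}\le1-2.05p,\qquad \log(9/2)=2.1699\ldots$$
The same bounds hold for codes with $O(1)$ random bits.

**Theorem 3 (three regimes).** Let $0<p<1$ and $1\le\Delta=o(n)$. The capacity with $r=r(n)$ random bits is as follows.

| Random bits | Capacity |
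|---|---|
| $r/\log(n/\Delta)\to\infty$ | $1-p$ |
| $r\to\infty$ and $r=O(\log(n/\Delta))$ | $(1-2p)^+$ |
| $r=O(1)$, with $p<1/2$ | strictly less than $1-2p$ |

The first two rows also hold for maximal error.

### Conventions

For $\Delta\ge1$, split $[n]$ into $B$ consecutive *blocks* of length $\Delta$, the last possibly shorter. We have $B\le n$, and $B\Delta\le2n$ when $B\ge2$. So a large $B$ makes $n$ large and $\Delta/n$ small.

The jammer's decisions in block $j$ do not depend on block $j$ or later blocks. On the other hand, throughout block $j$ the jammer knows blocks $1,\dots,j-2$.

We use the Chernoff bound in the form $\Pr[T\ge z]\le2^{-z}$, for binomial $T$ and $z\ge6\,\mathbb ET$.

## 2. The code: proof of Theorem 1(a)

From [1] we take the ideas of adding noise at message-dependent levels, list decoding a prefix, and testing the candidates on the suffix. Here the base code is linear, the number of levels is constant, and the noise is coupled within each block. A Bhattacharyya supermartingale handles the jammer's adaptivity.

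Put $\varepsilon=(1-p-R)/5$, and choose $0<\beta\le1/8$ with $h(4\beta)\le\varepsilon$. Let
$$k=\lceil Rn\rceil,\quad D=\lceil2/\varepsilon\rceil,\quad b=\lceil3/\varepsilon\rceil,\quad K=2^b.$$
Messages are vectors in $\mathbb F_2^k$. We may assume $\Delta\le\varepsilon n$.

**Lemma 4.** Independent uniform matrices $G,G_1,\dots,G_b\in\mathbb F_2^{n\times k}$ have the following properties with probability $1-O(2^{-n})$.

(i) For every $U\subseteq[n]$ with $|U|\ge(R+2\varepsilon)n$, at most $2^D$ vectors $z$ satisfy $\mathrm{wt}((Gz)_U)\le4\beta n$.

(ii) For every $z\ne0$, at most $\varepsilon n$ positions $i$ satisfy $(G_1z)_i=\dots=(G_bz)_i=0$.

*Proof.* For (i) we use the standard Zyablov–Pinsker argument. If (i) fails for $U$, then $D$ linearly independent vectors satisfy the weight bound. The images of fixed linearly independent vectors are independent and uniform. The failure probability is therefore at most
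$$2^n\big(2^k\,2^{h(4\beta)n}\,2^{-(R+2\varepsilon)n}\big)^D\le2^{D-n}.$$
Property (ii) fails with probability at most $2^k2^n2^{-b\varepsilon n}\le2^{-n}$. ∎

Fix such matrices. Identify $\mathbb F_2^b$ with $[K]$, and define the *level*
$$\lambda_i(m)=((G_1m)_i,\dots,(G_bm)_i)\in[K].$$
By (ii), distinct messages have equal levels in at most $\varepsilon n$ positions.

Let $w$ be an integer with $1\le w\le\beta B$, and put $q=w/(6KB)$. We first allow the encoder unlimited randomness.

**Encoder.** Draw independent $\xi_1,\dots,\xi_B\in[K]\cup\{\infty\}$, where each value in $[K]$ has probability $q$. At position $i$ of block $j$, send
$$X_i=(Gm)_i\oplus\mathbf 1[\xi_j\le\lambda_i(m)].$$
Call block $j$ *noisy* if $\xi_j\neq\infty$. The expected number of noisy blocks is $w/6$. So at most $w$ blocks are noisy, except with probability $2^{-w}$.

**List.** Let $\tau$ be the first block by whose end at least $(R+2\varepsilon)n$ positions are unerased. Let $U$ be the set of unerased positions in blocks $1,\dots,\tau$. Then $|U|\le(R+3\varepsilon)n$, so at least $2\varepsilon n$ later positions are unerased.

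Group the blocks into consecutive *segments* of $\lfloor\beta B/w\rfloor$ blocks, the last possibly shorter. There are at most $2w/\beta+1$ segments, and any $w$ of them contain at most $2\beta n$ positions.

Let $\mathcal L$ consist of all $m'$ such that $Gm'$ agrees with the received word on $U$ outside some set of at most $w$ segments. If at most $w$ blocks are noisy, then $m\in\mathcal L$. For $m',m''\in\mathcal L$, the words $Gm'$ and $Gm''$ differ in at most $4\beta n$ positions of $U$. Hence $|\mathcal L|\le2^D$ by (i).

To compute $\mathcal L$, solve one linear system for each choice of segments, as in information-set decoding. Every solution belongs to $\mathcal L$, so the total time is $2^{O(w)}\mathrm{poly}(n)$.

**Decision.** Let $U_j$ be the set of unerased positions in block $j$, and let $Y_j$ be the bits received there. Let $P_j^{m'}$ be the law of the encoder's output on $U_j$ under message $m'$, with $U_j$ treated as a fixed set. It is computed by summing over the $K+1$ values of $\xi_j$. The decoder outputs a member of $\mathcal L$ maximizing $\prod_{j>\tau}P_j^{m'}(Y_j)$.

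**Error probability.** Fix the sent message $m$, a jammer, and $m'\ne m$. Let $I_j=1$ if $U_j$ contains a position $i$ with $\lambda_i(m)\ne\lambda_i(m')$, and let $I_j=0$ otherwise. At least $\varepsilon n$ such positions follow block $\tau$, so
$$\sum_{j>\tau}I_j\ge\varepsilon n/\Delta\ge\varepsilon B/2.\tag{2}$$

Put $\kappa=q/(8K)$. We claim that
$$\sum_y\sqrt{P_j^m(y)P_j^{m'}(y)}\le e^{-\kappa I_j}.\tag{3}$$
The left side is at most 1. By Cauchy–Schwarz, it can only increase when we pass to marginals. It therefore suffices to consider one position $i$ with distinct levels $\lambda,\lambda'$. We use
$$1-\sum\sqrt{PP'}=\tfrac12\sum(\sqrt P-\sqrt{P'})^2.$$
If $(Gm)_i=(Gm')_i$, the right side is at least $\frac q2(\sqrt\lambda-\sqrt{\lambda'})^2\ge\kappa$. Otherwise, since $qK\le1/6$, it is at least $\frac12(\sqrt{5/6}-\sqrt{1/6})^2>\frac18\ge\kappa$. This proves (3).

Let $\mathcal F_j$ be generated by the jammer's coins and $\xi_1,\dots,\xi_j$. The set $U_j$ is $\mathcal F_{j-1}$-measurable, so $Y_j$ has conditional law $P_j^m$ given $\mathcal F_{j-1}$. By (3), the variable
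$$T_j=e^{\kappa I_j}\sqrt{P_j^{m'}(Y_j)/P_j^m(Y_j)}$$
satisfies $\mathbb E[T_j\mid\mathcal F_{j-1}]\le1$. Since $\tau$ is a stopping time, $\mathbb E[\prod_{j>\tau}T_j\mid\mathcal F_\tau]\le1$.

If $m'$ scores at least as well as $m$, then $\prod_{j>\tau}T_j\ge e^{\kappa\varepsilon B/2}$ by (2). The list is $\mathcal F_\tau$-measurable. Markov's inequality and a union bound over the list now bound the error by
$$2^{-w}+2^D\exp\big(-\varepsilon w/(96K^2)\big).\tag{4}$$

**Using only $r$ bits.** As in arithmetic coding, divide $[0,1)$ into intervals of lengths $\Pr[\xi]$, one for each sequence $\xi$, in lexicographic order. Given a seed $s\in\{0,\dots,2^r-1\}$, use the sequence whose interval contains $s2^{-r}$. This takes polynomial time, and lowers the probability of each sequence by at most $2^{-r}$.

At most $(eKB/w)^w$ sequences have at most $w$ noisy blocks. So the law of $\xi$ changes by at most $2^{-w}+(eKB/w)^w2^{-r}$ in total variation. This is at most $2^{1-w}$ provided that
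$$w\log(2eKB/w)\le r.\tag{5}$$

Choose a constant $0<c_0\le\beta$ with $c_0(2+\log(eK/c_0))\le1$, and set $w=\lfloor c_0t\rfloor\le\beta B$. If $w=0$, then (a) is trivial for large $C$. Otherwise put $\Lambda=\log(2B/r)\ge1$. The left side of (5) increases with $w$ on $(0,B]$, so it is at most
$$\frac{c_0r}{\Lambda}\big(\Lambda+\log\Lambda+\log(eK/c_0)\big)\le r.$$
Adding $2^{1-w}$ to (4) proves Theorem 1(a). ∎

## 3. The attack: proof of Theorem 1(b)

Let $\Omega=[M]\times\{0,1\}^r$. For $\omega\in\Omega$ and $j\le B$, the *$j$-class* $[\omega]_j$ consists of all $\omega'$ whose codewords agree with $x(\omega)$ on the first $j$ blocks. Put $[\omega]_{B+1}=\{\omega\}$.

The next lemma is used in both converses.

**Lemma 5.** Let $0<\gamma<p<1$ and $Q=\lceil8/\gamma\rceil$. There are $\eta,c,C>0$, depending only on $\gamma$, such that the following holds. Suppose $B\ge C$ and $r\le\eta B$. Let $J$ be an integer with $1\le J<B$ and
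$$(n-J\Delta)/2\le(p-\gamma)n.$$
If at least half of all $\omega\in\Omega$ satisfy $|[\omega]_J|\ge Q2^r$, then the average error is at least $c2^{-Ct}$.

The attack is of the wait-and-push type used in [9, 2, 1], and Step 1 adapts the waiting argument of [1]. The jammer of [1] erases every position about which it is uncertain. Ours erases only the blocks that are hard to predict, and covers its few other mistakes with a random set of erasures.

*Proof.* **Step 1: groups.** Put $W=Q2^r$ and $V=4BW$. We construct disjoint *groups* $\Gamma\subseteq\Omega$ that cover at least a quarter of $\Omega$. Each group has an index $j(\Gamma)\in[J,B+1]$ and satisfies:

- (G1) $W\le|\Gamma|\le6BW$.
- (G2) Its codewords agree on the first $\max(J,j(\Gamma)-1)$ blocks.
- (G3) It is a union of $j(\Gamma)$-classes.

Every $J$-class with size in $[W,V]$ becomes a group of index $J$.

Next, for each $j\in[J+1,B+1]$ and each $(j-1)$-class of size greater than $V$, consider the $j$-classes inside it that have size at most $V$. If their total size is below $W$, discard them. Otherwise merge them greedily, closing a group as soon as its size reaches $W$, and add any remainder to the last group. These groups receive index $j$. Their sizes are at most $V+2W\le6BW$.

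The groups are disjoint, because each $\omega$ is considered only at the first $j\ge J$ with $|[\omega]_j|\le V$. For each $j$ we discard at most $(W/V)|\Omega|$ elements, so we discard at most $|\Omega|/4$ in total. Every other $\omega$ with $|[\omega]_J|\ge W$ lies in a group. This proves the covering claim.

**Step 2: prediction.** Put $H=r+\log(6QB)$ and $\theta=\sqrt{H/B}$. By choosing $\eta$ small and $C$ large, we can make $H/B$ as small as needed in terms of $\gamma$.

Fix a group $\Gamma$. Let $\omega$ be uniform in $\Gamma$, and let $X_i$ now denote block $i$ of $x(\omega)$. Write $\mathsf H$ for Shannon entropy. By the chain rule and (G1),
$$\sum_i\mathsf H(X_i\mid X_{\le i-2})\le\sum_i\big[\mathsf H(X_{i-1}\mid X_{\le i-2})+\mathsf H(X_i\mid X_{\le i-1})\big]\le2H.\tag{6}$$

Let $\hat X_i$ be a most likely value of $X_i$ given $X_{\le i-2}$, with ties broken by a fixed rule. Let $\pi_i=\Pr[X_i\ne\hat X_i\mid X_{\le i-2}]$. Call block $i$

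- *risky* for $\omega$ if $\pi_i>\theta$;
- a *surprise* for $\omega$ if $\pi_i\le\theta$ and $X_i\ne\hat X_i$.

A distribution whose largest atom is $1-\pi$ has entropy at least $-\log(1-\pi)\ge\pi$. Its entropy is also at least $h(\pi)\ge\pi\log(1/\pi)$. So (6) gives
$$\mathbb E\,\#\text{risky}\le\frac{2H}\theta=2\sqrt{HB},\qquad \mathbb E\,\#\text{surprises}\le\frac{2H}{\log(1/\theta)}=\frac{4H}{\log(B/H)}.\tag{7}$$

**Step 3: good pairs.** Put $\sigma=64H/(\gamma\log(B/H))$. Call $(\omega,\omega')\in\Gamma^2$ *good* if:

1. their codewords are at distance at most $(p-\gamma/2)n$;
2. their messages differ;
3. together they have at most $\gamma B/8$ risky blocks;
4. together they have at most $\sigma$ surprises.

This relation is symmetric. Let $\omega,\omega'$ be independent and uniform in $\Gamma$. Their codewords agree on the first $J$ blocks, and differ in each other position with probability at most $1/2$. The expected distance is therefore at most $(p-\gamma)n$. By Markov's inequality, condition 1 holds with probability at least $\gamma/2$.

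Condition 2 fails with probability at most $2^r/W\le\gamma/8$. By (7) and Markov's inequality, conditions 3 and 4 each fail with probability at most $\gamma/8$, once $H/B$ is small enough. Hence the pair is good with probability at least $\gamma/8$.

**Step 4: the jammer.** Before transmission, the jammer picks an independent uniform *decoy* in every group. It also picks a set $Z\subseteq[B]$, including each block independently with probability $\gamma/32$. In block $i$ it applies the first applicable rule below, and it stops erasing if its budget runs out.

- If $i\in Z$, erase the block.
- If the transmitted $\omega$ lies in a group $\Gamma$ with $j(\Gamma)\le i-2$, let $\omega'$ be the decoy of $\Gamma$. If block $i$ is risky for $\omega$ or for $\omega'$, erase it. Otherwise erase the positions where $\hat X_i$ differs from block $i$ of $x(\omega')$.
- Erase nothing.

This strategy respects the delay. By (G3), the first $i-2$ blocks determine whether $\omega$ lies in a group of index at most $i-2$, and which one. They then determine $\hat X_i$ and $\pi_i$.

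For a good pair in $\Gamma$, let $S$ consist of the surprises of both members, together with blocks $j(\Gamma)$ and $j(\Gamma)+1$ if these exist. Then $|S|\le\sigma+2\le\gamma B/16$, again because $H/B$ is small.

Say that $Z$ *fits* the pair if $S\subseteq Z$ and $|Z\setminus S|\le\gamma B/16$. By independence and Markov's inequality, this has probability at least $\frac12(\gamma/32)^{\sigma+2}$.

Suppose that $\omega$ is sent, $\omega'$ is the decoy, the pair is good, and $Z$ fits. Every prediction the jammer uses is then correct. Its rules therefore prescribe erasing exactly the following:

- the blocks of $Z$;
- the blocks $i\ge j(\Gamma)+2$ that are risky for either member;
- all remaining positions where the two codewords differ.

For the last item, note that the codewords agree before block $j(\Gamma)$, and that blocks $j(\Gamma)$ and $j(\Gamma)+1$ lie in $Z$. The number of prescribed erasures is at most
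$$(\gamma B/4)\Delta+(p-\gamma/2)n\le pn,$$
so the budget suffices.

The erased set is symmetric in $\omega,\omega'$ and contains all their differences. Exchanging the roles of $\omega$ and $\omega'$ thus gives an equally likely outcome with the same received word and a different message. The decoder errs in at least one of these two outcomes. So the average error is at least
$$\frac12\cdot\frac14\cdot\frac\gamma8\cdot\frac12\Big(\frac\gamma{32}\Big)^{\sigma+2}.$$

It remains to check that $\sigma=O(1+t)$. If $r\le\log(6QB)$, then $H=O(\log B)$ and $\sigma=O(1)$. Otherwise $H\le2r$. Taking $\eta\le1/8$, we get $\log(B/H)\ge\frac12\log(2B/r)$, and so $\sigma\le256t/\gamma$. ∎

*Proof of Theorem 1(b).* Choose $\rho$ with $(1-2p)^+<\rho<R$. Put $\gamma=p-(1-\rho)/2$ and $J=\lceil\rho n/\Delta\rceil$.

There are at most $2^{J\Delta}$ different $J$-classes. So the fraction of $\omega$ with $|[\omega]_J|<Q2^r$ is at most $Q2^{J\Delta}/M$, which is below $1/2$ for large $B$. Lemma 5 now proves (b) when $r\le\eta B$.

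If $\eta B<r\le B$, fix one value of the seed and attack the resulting deterministic code. The case $r=0$ shows that the original code has error at least $c2^{-r}$. Since $r\le t\log(2/\eta)$, this proves (b) after enlarging $C$. ∎

## 4. Deterministic codes: proof of Theorem 2

### 4.1 Upper bound

By Lemma 5, a reliable deterministic code must reveal its message, up to a constant number of candidates, by about time $(1-2p)n$. The jammer erases a short interval just before that time and then guesses the codeword. The observation that a waiting jammer can guess a deterministic codeword and act omnisciently also appears, for authentication, in [10].

We may assume $\Delta\ge1$, since a jammer with delay 0 can simulate delay 1. We may also assume $r=0$, since fixing a seed of bounded length multiplies the error by at most a constant.

Consider codes of rate at least $R$ with vanishing average error. Fix $0\le a\le1-2p$ with $a<p$, and fix a small $\gamma>0$. Put
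$$J=\Big\lceil\frac{(1-2p+2\gamma)n}\Delta\Big\rceil,\quad\ell=J\Delta,\quad N=n-\ell,\quad g=\lfloor an\rfloor,\quad d=\lfloor pn\rfloor-g-\Delta.$$
Call a message $m$ *exposed* if $|[m]_J|<Q$. By Lemma 5 with $r=0$, at least $M/2$ messages are exposed for large $n$.

Partition the exposed messages by the first $\ell-g$ bits of their codewords. In each part, choose a maximal matching among pairs whose last $N$ bits are at distance at most $d$. The unmatched messages of a part have suffixes at pairwise distance greater than $d$, so there are at most $A(N,d+1)$ of them.

Suppose that $M\ge4\cdot2^{\ell-g}A(N,d+1)$. Then there are at least $M/8$ matched pairs. Consider the following jammer.

1. Erase positions $\ell-g+1,\dots,\ell+\Delta$.
2. Having now seen the first $\ell$ bits, choose $\tilde m$ uniformly from $[m]_J$.
3. If $\tilde m$ is matched, erase every later position where its codeword differs from that of its partner.

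This uses at most $g+\Delta+d\le pn$ erasures. For an exposed message, the guess is correct with probability at least $1/Q$. When the guess is correct, both members of a matched pair produce the same received word, so one of them is decoded wrongly. The average error is therefore at least $1/(8Q)$, a contradiction for large $n$.

Hence $M<4\cdot2^{\ell-g}A(N,d+1)$. Since $\Delta=o(n)$ and $\alpha$ is continuous,
$$R\le1-2p+2\gamma-a+(2p-2\gamma)\,\alpha\Big(\frac{p-a}{2p-2\gamma}\Big).$$
Let $\gamma\to0$ and minimize over $a$. The endpoint $a=p$, when admissible, follows by continuity. We obtain $C_{\rm det}\le F_\alpha(p)$.

For fixed $p$, inequality (1) gives $\alpha(\frac12-\frac a{2p})=O(a^2\log(1/a))=o(a)$ as $a\to0$. A small positive $a$ therefore shows that $F_\alpha(p)<1-2p$.

For $p\le0.47$ we may take $a=0.12p$. By (1), $\alpha(0.44)\le h(0.00362)<0.035$. Thus
$$F_\alpha(p)\le1-2.12p+0.07p=1-2.05p.$$

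### 4.2 Lower bound

We use the two-step method of Haviv and Langberg [11] and Bassily and Smith [2]. We replace the systematic prefix of [2] by a longer random prefix, which ends just before the deadline $(1-2p)n$ found above.

Fix $0<R<F_{1-h}(p)$. By uniform continuity, there are $\nu\in(2p,1)$ and $\varepsilon>0$ such that
$$(R-1+\nu+a)^++4\varepsilon\le\nu\Big(1-h\Big(\frac{p-a}\nu\Big)\Big)\quad\text{for all }0\le a\le\min(p,1-\nu).\tag{8}$$
Here we also use that the right side is at least $\nu(1-h(p/\nu))>0$.

Put $N=\lceil\nu n\rceil$, $\ell=n-N$, $M_0=\lceil2^{Rn}\rceil$ and $S=\lfloor2^{\varepsilon n}\rfloor$. A message is a pair $(m,s)\in[M_0]\times[S]$. Its codeword is
$$(u(m),v(m,s))\in\{0,1\}^\ell\times\{0,1\}^N.$$

**Prefixes.** Choose the words $u(m)$ independently and uniformly. For $y\in\{0,1,\perp\}^\ell$ with $an$ erasures, let $\mathcal L(y)$ be the set of $m$ for which $u(m)$ is consistent with $y$. By the Chernoff bound and a union bound over at most $3^n$ words, we can fix $u$ so that, for all $y$,
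$$|\mathcal L(y)|\le6n\max(1,M_02^{an-\ell})\le24n\,2^{n(R-1+\nu+a)^+}.\tag{9}$$

**Suffixes.** Choose the words $v(m,s)$ independently and uniformly. Fix $y$ with $an\le pn$ erasures, and fix $m\in\mathcal L(y)$. Call $s$ *bad* for $(y,m)$ if $v(m,s)$ is within distance $(p-a)n$ of some $v(m',s')$ with $m'\in\mathcal L(y)$ and $(m',s')\ne(m,s)$.

First reveal all suffixes belonging to $\mathcal L(y)\setminus\{m\}$. Then reveal $v(m,1),\dots,v(m,S)$ in order. Call $s$ a *hit* if $v(m,s)$ is within distance $(p-a)n$ of a word revealed earlier. By (8) and (9), the conditional probability of a hit, given the earlier words, is at most
$$\mu=24nS\,2^{-4\varepsilon n}.$$
Let $D=\lceil4/\varepsilon\rceil$. For large $n$, the probability of at least $D$ hits is at most $(S\mu)^D\le2^{-4n}$. The same holds if the words $v(m,s)$ are revealed in reverse order.

Every bad $s$ is a hit in at least one of the two orders. There are at most $6^n$ pairs $(y,m)$. So we can fix $v$ such that every pair $(y,m)$ has at most $2D$ bad values of $s$.

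**Decoding.** The decoder outputs the message consistent with the received word, if it is unique. Even at delay 0, the received prefix $y$ depends only on $m$ and the jammer's coins. So $s$ is uniform given $(y,m)$. If $s$ is not bad, the remaining $(p-a)n$ erasures cannot make another message consistent. The average error is therefore at most $2D/S\to0$. This proves $C_{\rm det}\ge F_{1-h}(p)$.

Finally, $F_{1-h}(p)$ is the minimum of the convex function $1-a-2p\,h(\frac{p-a}{2p})$. Its derivative vanishes at $a=p/3$, which is admissible when $p\le3/7$. The value there is $1-p\log(9/2)$. ∎

## 5. The middle regime: proof of Theorem 3

We show that the chunked construction of Chen, Jaggi and Langberg [3] works for erasures with seeds of constant length.

**Proposition 6.** Let $0<R<1-2p$. There are constants $k,C$ such that, for every fixed $b\ge1$ and all large $n$, some code of rate at least $R$ with $kb$ random bits has maximal error at most $C2^{-b}$ at delay 0.

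*Proof.* Put
$$\varepsilon=(1-2p-R)/4,\quad k=\lceil2/\varepsilon\rceil,\quad D=\lceil k/\varepsilon^2\rceil,\quad S=2^b,\quad M=\lceil2^{Rn}\rceil.$$
Split $[n]$ into $k$ consecutive *chunks* of length $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$. For large $n$, these lengths are at most $\varepsilon n$.

For every chunk $j$, message $m$ and $s\in[S]$, choose an independent uniform word $x_j(m,s)$. The encoder draws independent uniform seeds $s_1,\dots,s_k$ and sends $x_j(m,s_j)$ in chunk $j$.

Call $s$ *exceptional* for $(j,m,m')$ if $x_j(m,s)$ has relative distance less than $1/2-\varepsilon$ from some $x_j(m',s')$. For large $n$ we can fix a code with two properties.

1. Every word in $\{0,1,\perp\}^n$ with at least $(R+\varepsilon)n$ unerased positions is consistent with codewords of fewer than $k$ messages.
2. For all $j$ and all $m\ne m'$, fewer than $D$ seeds are exceptional.

Indeed, property 1 fails with probability at most $3^n(MS^k2^{-(R+\varepsilon)n})^k=o(1)$. For property 2, condition on the words of $m'$. The events for different $s$ are then independent. By Hoeffding's inequality, the failure probability is at most $kM^2(S^2e^{-2\varepsilon^2\lfloor n/k\rfloor})^D=o(1)$.

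The decoder outputs the consistent message if it is unique. Let $m$ be sent. Condition on the history up to the end of the first chunk by which at least $(R+\varepsilon)n$ positions are unerased. By property 1, fewer than $k$ rival messages remain. The later seeds are still independent and uniform. So, except with probability $k^2D/S$, no later seed is exceptional for any rival.

In that case, suppose a rival remains consistent to the end. Let $E$ be the number of erasures made by the conditioning time, and let $N<n$ be the remaining length. Then $E+N\ge(1-R-2\varepsilon)n$. The total number of erasures is at least
$$E+(\tfrac12-\varepsilon)N>\tfrac12(1-R-2\varepsilon)n-\varepsilon n=pn,$$
which is impossible. ∎

*Proof of Theorem 3.* Since $\Delta=o(n)$, we have $B\to\infty$.

In the first row, use $r'=\min(r,B)$ bits. Then $t\ge r'/\log(2B)\to\infty$, so Theorem 1(a) achieves every rate below $1-p$. Erasing the first $\lfloor pn\rfloor$ positions gives the converse.

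In the second row, $t=O(1)$, so Theorem 1(b) rules out every rate above $(1-2p)^+$. For achievability, apply Proposition 6 with $b=b(n)\le r/k$ tending to infinity sufficiently slowly.

The third row is part of Theorem 2. ∎

## 6. What remains open

The constants in the two exponents of Theorem 1 are not matched.

Theorem 2 does not determine $C_{\rm det}$ exactly. Its gap comes entirely from the classical gap between $\alpha$ and the Gilbert–Varshamov bound $1-h$. If $\alpha(1/3)=1-h(1/3)$, then $C_{\rm det}=1-p\log(9/2)$ for all $p\le3/7$. Any improved upper bound on $\alpha$, including the recent improvements on the MRRW bounds (see [12, 13]), can be substituted into $F_\alpha$.

Some dependence on this classical problem is unavoidable. Codes of distance greater than $pn$ correct every erasure pattern. Together with the choice $a=1-2p$ in Theorem 2, this gives, for $p=\frac12-\varepsilon\ge\frac13$,
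$$\alpha(\tfrac12-\varepsilon)\le C_{\rm det}\le\alpha(\tfrac12-3\varepsilon).$$
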